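\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ed}{\mathrm{ed}}
\newcommand{\ar}[1]{\xrightarrow{#1}}

\begin{document}

\title{Sequence Reconstruction in Linear Time for All Edit Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Levenshtein's sequence reconstruction problem, a codeword of length $n$ has to be recovered from several distinct noisy copies, called reads. The problem has two halves: to find the least number of reads that always determines the codeword, and to decode efficiently from that many reads. The first half has been studied for many channels. For codes of nontrivial minimum distance, the second half has been solved for substitutions, but only in special cases once deletions or insertions are present.

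We solve the second half for every channel that makes a bounded number of insertions, deletions and substitutions, for every alphabet size and every minimum distance. Given the optimal number of reads, our algorithm runs in time linear in their total length and calls an ordinary decoder of the code a bounded number of times. The same holds for list decoding. We also prove that any set of reads has a subset, of size independent of $n$, which is consistent with exactly the same words. Consequently a bounded number of random reads is enough whenever their distribution is not concentrated on a set of the threshold size. For the $q$-ary $t$-deletion channel and minimum Levenshtein distance $d$, and for large $n$, two calls to the decoder suffice, and we determine the exact number of reads needed for every list size $L\geqslant t-d+2$.
\end{abstract}

\section{Introduction}
\IEEEPARstart{I}{n} 2001, Levenshtein~\cite{L1,L2} asked how a sequence can be recovered from several noisy copies. A codeword $\bx$ of a code $\C\subseteq\Z_q^n$ is sent through a number of channels, and the decoder sees their outputs, which we call \emph{reads}. The question arises today in DNA-based storage and in racetrack memories, where a stored sequence is read many times and the reads suffer from insertions, deletions and substitutions.

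Let $B(\bx)$ be the set of possible reads of $\bx$, and let $\rho$ be a metric on words. For $\Delta,L\geqslant1$, put
\begin{equation}
N_B(n,\Delta;L)=\max\big\{|B(\bx_0)\cap\cdots\cap B(\bx_L)| : \bx_i\in\Z_q^n,\ \rho(\bx_i,\bx_j)\geqslant\Delta\text{ for }i\neq j\big\}.\label{eq1}
\end{equation}
Then $N_B(n,\Delta;L)+1$ distinct reads leave at most $L$ candidates in every code of minimum distance at least $\Delta$, and no smaller number does. The case $L=1$ is unique reconstruction. Levenshtein's problem has two halves: to evaluate Eq.~(\ref{eq1}), and to decode efficiently from this number of reads.

Most work concerns the first half. For the $t$-deletion channel and minimum Levenshtein distance $d$, the threshold for $L=1$ is denoted by $N_q(n,d,t)$. Levenshtein~\cite{L2} found $N_q(n,1,t)$, and Gabrys and Yaakobi~\cite{Gabrys} found $N_2(n,2,t)$. Wang, Li, and Fu determined $N_3(n,2,t)$ in~\cite{WLF1}, which is the starting point of this paper, and $N_q(n,2,t)$ for $q\geqslant4$ and large $n$ in~\cite{WLF2}. Pham, Goyal, and Kiah~\cite{Pham} obtained the leading term for $q=2$ and all $d$, and Sun and Ge~\cite{Sun} extended the upper bound to all $q$. Insertions were treated in~\cite{Sala}, some mixed channels in~\cite{AbuSini,Song}, and lists for substitutions in~\cite{Junnila}.

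Much less is known about the second half. Following~\cite{Singhvi}, one regards a decoder for $N$ reads as optimal if it runs in time $O(nN)$, the size of its input. Levenshtein gave algorithms for uncoded sequences. Codes on the substitution channel were handled in~\cite{Yaakobi,AbuSini}, and Reed--Solomon codes in~\cite{Singhvi}. For the deletion channel, the closest result is the decoder of Pham, Goyal, and Kiah~\cite{Pham}, which covers binary codes with $t=d$. We know of no optimal decoder for deletions when $2\leqslant d<t$, or for general codes on a mixed channel. The obvious method tests all the words from which one read can arise, and there are $\Theta(n^t)$ of them.

In this paper, we treat all these channels at once. Our main result is the following. Fix any channel that makes a bounded number of insertions, deletions and substitutions, and fix $q$, $\Delta$ and $L$. Then
\[
N>N_B(n,\Delta;L)\ \text{ distinct reads can be decoded in time }O(nN),
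\]
with $O(1)$ calls to a bounded-distance decoder of the code. The algorithm does not need to know the value of Eq.~(\ref{eq1}). Although this value is in general polynomial in $n$, the algorithm keeps only $O(1)$ of the reads, and we prove that they carry all the information. It follows that $O(1)$ random reads suffice whenever their distribution is not concentrated on $N_B(n,\Delta;1)$ words.

For the deletion channel we obtain sharper statements. Let $D_q(m,s)$ be the maximum size of a deletion ball of radius $s$ centered at a word of length $m$. We show that, for large $n$, the threshold for list size $L$ satisfies
\[
N_q(n,d,t;L)=D_q(n-d,t-d)\quad\text{if }L\geqslant t-d+2,\qquad
N_q(n,d,t;L)=\frac{n^{t-d}}{(t-d)!}\big(1+O(1/n)\big)\quad\text{if }L\geqslant2 .
\]
Thus a list of size two divides the number of reads asymptotically by $\binom{2d}{d}$. For example, when $q=3$, $d=2$ and $t=3$, unique reconstruction needs $6n-21$ reads~\cite{WLF1}. A list of size two needs at most $n+23$ reads, and a list of size three needs exactly $n-1$.

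The main new tool is Lemma~\ref{lm:hub}. It assigns a bounded set of words to each word of an edit ball, so that any two words of the ball are joined by a shortest sequence of edits through a common member of their sets. Such an assignment is known as a hub labeling~\cite{Cohen}. We build it from the diagonals of the usual edit distance recursion~\cite{Ukkonen}. Several other ideas are borrowed. For Hamming balls, a Helly number independent of $n$ was found by Alon, Jin, and Sudakov~\cite{Alon}. Keeping only the constraints that exclude something is the semi-ladder method of~\cite{Fabianski}, and the passage to random reads is the standard conversion of a mistake bound into a sample bound~\cite{Littlestone}. In Section~\ref{sec5}, the case $i=0$ of Lemma~\ref{lm:merge} is in~\cite{Pham} for $q=2$, and the second search tree follows the branching algorithm of Bulteau et al.~\cite{Bulteau}.

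We do not evaluate Eq.~(\ref{eq1}) for general channels. Moreover, the constants in the general algorithm are iterated exponentials in the number of errors. For the deletion channel they are only factorial.

The paper is organized as follows. Section~\ref{sec2} fixes the notation and states the results. Section~\ref{sec3} gives lower bounds. Sections~\ref{sec4} and~\ref{sec5} prove the upper bounds for edit channels and for deletion channels, respectively. Section~\ref{sec6} concludes.

\section{Definitions and Preliminaries}
\label{sec2}

Words are finite sequences over $\Z_q=\{0,\ldots,q-1\}$, where $q\geqslant2$. We write $|\bx|$ for the length of $\bx$, $\bx_{[i,j]}$ for $(x_i,\ldots,x_j)$, and $\bu\bv$ for concatenation. The notation $\by\preceq\bx$ means that $\by$ is a subsequence of $\bx$; we then also say that $\bx$ \emph{contains} $\by$.

An \emph{alignment} of $\bx$ with $\by$ is a list of pairs $(i_1,j_1),\ldots,(i_k,j_k)$ of positions in $\bx$ and $\by$, strictly increasing in both coordinates. Its \emph{cost} is the triple $(c_I,c_D,c_S)$. Here $c_I$ counts the unpaired positions of $\by$ (insertions), $c_D$ counts the unpaired positions of $\bx$ (deletions), and $c_S$ counts the pairs that carry different symbols (substitutions). For a triple $c$ of non-negative integers, let $\|c\|$ be the sum of its entries, and let $\mathsf I,\mathsf D,\mathsf S$ be the three unit triples. We write $\bx\ar{c}\by$ if some alignment has cost at most $c$ in every coordinate. Equivalently, $\by$ arises from $\bx$ by at most $c_I$ insertions, $c_D$ deletions and $c_S$ substitutions. Composing alignments gives
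\begin{equation}
\bx\ar{c'}\bz\ar{c''}\by\quad\Longrightarrow\quad\bx\ar{c'+c''}\by.\label{eq2}
\end{equation}
Common prefixes can be cancelled (see Appendix~\ref{APP-A}):
\begin{equation}
\bu\bx\ar{c}\bu\by\quad\Longleftrightarrow\quad\bx\ar{c}\by.\label{eq3}
\end{equation}
The \emph{edit distance} $\ed(\bx,\by)$ is the least $\|c\|$ with $\bx\ar{c}\by$.

An \emph{error model} is a finite nonempty set $\T$ of triples which is closed under decreasing an entry (while keeping it non-negative). We put $t=\max_{c\in\T}\|c\|$, and write $\bx\ar{\T}\by$ if $\bx\ar{c}\by$ for some $c\in\T$. An \emph{edit channel} is given by an error model $\T$ and a set $\Lambda$ of integers, through
\[
B(\bx)=\{\by:\bx\ar{\T}\by,\ |\by|-|\bx|\in\Lambda\}.
\]
This covers at most $t$ arbitrary edits, and every mixture of exactly (or at most) prescribed numbers of insertions and deletions with at most a prescribed number of substitutions. For a set $Y$ of reads of a word of length $n$, the set of \emph{consistent} words is
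\[
X(Y)=\{\bx\in\Z_q^n:\bx\ar{\T}\by\text{ for all }\by\in Y\}=\{\bx\in\Z_q^n:Y\subseteq B(\bx)\}.
\]

The metric $\rho(\bx,\by)$ is the least $\|c\|$ with $\bx\ar{c}\by$, where $c$ may use either substitutions only, or insertions and deletions only, or all three kinds of edits. Any one of these three choices is allowed, and $\rho=\infty$ if there is no such $c$. For a code $\C$ of minimum distance at least $\Delta$, put $e=\lfloor(\Delta-1)/2\rfloor$. A \emph{decoder} of $\C$ takes a word $\bz$ and returns the codeword within distance $e$ of $\bz$ if there is one. Otherwise it returns any codeword or reports failure. Time is measured on a unit-cost random access machine, and excludes the time spent inside the decoder.

For the $t$-deletion channel, $B(\bx)$ is the deletion ball $D_t(\bx)=\{\by\preceq\bx:|\by|=|\bx|-t\}$. The Levenshtein distance $d_L$ of two words of length $n$ is $n$ minus the length of their longest common subsequence. We write $N_q(n,d,t;L)$ for the quantity in Eq.~(\ref{eq1}) under the condition $d_L\geqslant d$, so that $N_q(n,d,t)=N_q(n,d,t;1)$. A \emph{deletion decoder} is a decoder that is only required to return, on a word of length $n-d+1$, the codeword containing it if there is one.

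Let $\ba_m=(0,1,\ldots,q-1,0,1,\ldots)$ have length $m$. By~\cite{Hirschberg}, the maximum $D_q(m,s)$ of $|D_s(\bx)|$ over $\bx\in\Z_q^m$ is attained at $\ba_m$. We put $D_q(m,s)=0$ for $s<0$. For $s\geqslant0$,
\begin{equation}
\binom{m}{s}\leqslant D_q(m+s,s)\leqslant\binom{m+s}{s},\qquad D_q(m+s,s)\leqslant D_q(m+s+1,s+1).\label{eq4}
\end{equation}
We use three further known results.

\begin{theorem}[Pham, Goyal, and Kiah~\cite{Pham}]\label{thm:PGK}
For fixed $t\geqslant d\geqslant1$, we have $N_2(n,d,t)=\binom{2d}{d}\frac{n^{t-d}}{(t-d)!}-O(n^{t-d-1})$.
\end{theorem}

\begin{theorem}[Frankl~\cite{Frankl}, Kalai~\cite{Kalai}]\label{thm:skew}
Let $A_1,\ldots,A_k$ and $A_1',\ldots,A_k'$ be sets of size at most $b$. If $A_i\cap A_i'=\emptyset$ for all $i$ and $A_i\cap A_j'\neq\emptyset$ for all $i<j$, then $k\leqslant\binom{2b}{b}\leqslant4^b$.
\end{theorem}

\begin{theorem}[Erd\H{o}s and Szekeres~\cite{ES}]\label{thm:ramsey}
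Every graph on $\binom{R+L}{L}$ vertices has a clique of size $R+1$ or an independent set of size $L+1$.
\end{theorem}

We now state our results. In the first two, the implied constants depend only on $q$, $\T$, $\Delta$ and $L$.

\begin{theorem}\label{thm:main}
Fix $q$, an edit channel $B$, the metric $\rho$, and $\Delta,L\geqslant1$. There is a deterministic algorithm with the following property. Let $\C\subseteq\Z_q^n$ have minimum distance at least $\Delta$, and let the input consist of $N$ reads of a codeword, of which more than $N_B(n,\Delta;L)$ are distinct. Then the algorithm outputs all consistent codewords, and there are at most $L$ of them. It passes over the reads once, uses time $O(nN)$ and memory $O(n)$, and makes $O(1)$ calls to a decoder of $\C$.
\end{theorem}

\begin{theorem}\label{thm:few}
For every $q$ and every edit channel there is an integer $h$, independent of $n$, such that the following hold.
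\begin{enumerate}
\item[(a)] For $\bx\in\Z_q^n$, every set $Y\subseteq B(\bx)$ has a subset $K$ with $|K|\leqslant h+1$ and $X(K)=X(Y)$.
\item[(b)] Let $\C$ have minimum distance at least $\Delta$, let $\bx\in\C$, and let $0<\varepsilon,\delta<1$. Let $P$ be any distribution on $B(\bx)$ under which every set of at most $N_B(n,\Delta;1)$ words has probability at most $1-\varepsilon$. Then, with probability at least $1-\delta$, the algorithm of Theorem~\ref{thm:main} recovers $\bx$ from
\[
1+\big\lceil\big(4h+16\ln(1/\delta)\big)/\varepsilon\big\rceil
\]
independent samples of $P$, in time $O(n)$ per sample and with $O(1)$ calls to a decoder.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:del}
Consider the $t$-deletion channel and a code of minimum Levenshtein distance at least $d$, where $1\leqslant d\leqslant t<n$. Put $D=D_q(n-d,t-d)$ and $D'=D_q(n-d-1,t-d-1)$.
\begin{enumerate}
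\item[(a)] For all $q,n,d,t$, we have $N_q(n,d,t)\geqslant D$. From $N>D$ distinct reads, all consistent codewords can be found in time $O((t-d+2)!\,nN)$ with at most $(t-d+2)!$ calls to a deletion decoder. The implied constant is absolute.
\item[(b)] For fixed $t$ and $L$ and all sufficiently large $n$,
\[
N_q(n,d,t;L)=D\quad\text{if }L\geqslant t-d+2,\qquad D\leqslant N_q(n,d,t;L)\leqslant D+(t+1)!\,D'\quad\text{if }L\geqslant2 .
\]
\item[(c)] For fixed $t$ and all sufficiently large $n$, the transmitted codeword can be recovered from $N>N_q(n,d,t)$ distinct reads in time $O(nN)$ with at most two calls to a deletion decoder.
\end{enumerate}
\end{theorem}

The Varshamov--Tenengolts codes and their $q$-ary versions have linear-time deletion decoders. For them, part (a) gives a linear-time reconstruction algorithm at the thresholds of~\cite{Gabrys,WLF1,WLF2} for every fixed $t$.

\section{Lower Bounds}
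\label{sec3}

We first observe that the hypotheses of Theorems~\ref{thm:main} and~\ref{thm:few} cannot be relaxed. Suppose that $\bx,\bx'$ attain $N_0=N_B(n,\Delta;1)\geqslant1$ and that neither of $B(\bx),B(\bx')$ contains the other. Take $\C=\{\bx,\bx'\}$. No number of reads from $B(\bx)\cap B(\bx')$ distinguishes the two codewords, so Theorem~\ref{thm:few}(b) fails for $\varepsilon=0$. Moreover, a deterministic algorithm that is given $N_0+1$ distinct reads must in the worst case look at all of them. Indeed, the first $N_0$ reads it inspects may be the common ones, and the last may then belong to either ball.

The next lemma gives the lower bounds in Theorem~\ref{thm:del}.

\begin{lemma}\label{lm:lower}
Let $1\leqslant d\leqslant t<n$. If $L=1$ or $n\geqslant3dL+d+1$, then $N_q(n,d,t;L)\geqslant D_q(n-d,t-d)$.
\end{lemma}
\begin{proof}
It suffices to find $L+1$ words of length $n$ which contain $\ba_{n-d}$ and have pairwise Levenshtein distance at least $d$, since all their balls then contain $D_{t-d}(\ba_{n-d})$. For $L=1$, take $\ba_{n-d}0^d$ and $\ba_{n-d}1^d$, and use Eq.~(\ref{eq3}).

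In general, let $p_i=3di+1$ for $0\leqslant i\leqslant L$. Obtain $\bx_i$ from $\ba_{n-d}$ by repeating its $p_i$-th symbol, so that this symbol fills the positions $p_i,\ldots,p_i+d$. Outside this run, neighboring symbols of $\bx_i$ are different. Suppose that $d_L(\bx_i,\bx_j)<d$ for some $i<j$. Then there is an alignment without substitutions that leaves $d-1$ positions of each word unpaired, and paired positions differ by at most $d-1$.

Let $k$ positions of the run of $\bx_i$ be paired. Their partners carry equal symbols and have indices at most $p_i+2d-1<p_j$. Hence an unpaired position of $\bx_j$ lies between any two consecutive partners. The two words therefore have at least $(d+1-k)+(k-1)=d$ unpaired positions of index at most $p_i+2d-1$. In the same way, the run of $\bx_j$ gives $d$ unpaired positions of index at least $p_j-d+1>p_i+2d$. This makes $2d>2(d-1)$ unpaired positions, a contradiction.
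\end{proof}

\section{The Upper Bound for Edit Channels}
\label{sec4}

In this section, we prove Theorems~\ref{thm:main} and~\ref{thm:few}. An \emph{edit at offset $p$} of a word either inserts a symbol after its first $p$ symbols, or deletes or changes its $(p+1)$-th symbol. There are at most $2q$ edits at a given offset. We need two elementary lemmas, whose proofs are in Appendix~\ref{APP-A}. The first says that an edit at the first mismatch of two words can be charged to whichever word we please.

\begin{lemma}\label{lm:first}
Let $\bx\neq\by$ and $\bx\ar{c}\by$, and let $p$ be the length of their longest common prefix. There are a unit triple $\tau\leqslant c$ and words $\tilde\bx,\tilde\by$, obtained from $\bx$ and $\by$ respectively by one edit at offset $p$, such that
\[
\bx\ar{\tau}\tilde\bx\ar{c-\tau}\by\qquad\text{and}\qquad\bx\ar{c-\tau}\tilde\by\ar{\tau}\by .
\]
\end{lemma}

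\begin{lemma}\label{lm:dp}
Fix $q$ and error models $\T_1,\ldots,\T_k$. Suppose that we are given words $\bw_1,\ldots,\bw_k$ and, for each $i$, either the condition $\bx\ar{\T_i}\bw_i$ or its negation. In time $O(n)$ we can find a word $\bx\in\Z_q^n$ that satisfies all $k$ conditions, or decide that there is none. A given $\bx$ can be tested in time $O(n)$ as well.
\end{lemma}

We now fix a \emph{reference word} $\bw$ and use it to predict the next symbol of any other word. We regard every word as followed by an end marker $\$\notin\Z_q$. For a word $\bu$, put
\[
\mu(\bu)=\min_{0\leqslant j\leqslant|\bw|}\ed(\bu,\bw_{[1,j]}),\qquad J(\bu)=\{j:\ed(\bu,\bw_{[1,j]})=\mu(\bu)\},
\]
and let the prediction be $\pi(\bu)=w_{j+1}$, where $j=\min J(\bu)$. An offset $p\in\{0,\ldots,|\bx|\}$ is a \emph{surprise} of $\bx$ if $x_{p+1}\neq\pi(\bx_{[1,p]})$.

\begin{lemma}\label{lm:surprise}
If $\ed(\bx,\bw)\leqslant r$, then $\bx$ has at most $(r+1)^2$ surprises. For fixed $r$, they can be found in time $O(|\bw|+1)$.
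\end{lemma}
\begin{proof}
Let $\bu$ be a word, $a$ a symbol, and $j\in J(\bu a)$. Take an optimal alignment of $\bu a$ with $\bw_{[1,j]}$. If the last symbol $a$ is unpaired, removing it gives $\mu(\bu)<\mu(\bu a)$. If it is paired with position $j'$, we get an alignment of $\bu$ with $\bw_{[1,j'-1]}$. Its total cost is at most $\mu(\bu a)$, with equality only if $j'=j$ and $w_j=a$. Hence $\mu(\bu a)\geqslant\mu(\bu)$, and
\begin{equation}
\mu(\bu a)=\mu(\bu)\quad\Longrightarrow\quad J(\bu a)\subseteq\{j+1:j\in J(\bu),\ w_{j+1}=a\}.\label{eq5}
\end{equation}
So, while $\mu$ stays constant, $|J|$ does not increase, and it decreases at every wrong prediction. Also $1\leqslant|J(\bu)|\leqslant2\mu(\bu)+1$, because each $j\in J(\bu)$ differs from $|\bu|$ by at most $\mu(\bu)$.

Since $\mu(\bx)\leqslant r$, the offsets of $\bx$ split into intervals on which $\mu(\bx_{[1,p]})$ has a constant value $k\in\{0,\ldots,r\}$. By Eq.~(\ref{eq5}), such an interval contains at most $2k$ surprises apart from its last offset. The total is at most $\sum_{k=0}^{r}(2k+1)=(r+1)^2$. To find the surprises, we only need those values $\ed(\bx_{[1,p]},\bw_{[1,j]})$ that are at most $r$. They lie in the band $|j-p|\leqslant r$, where the usual recursion computes them in constant time for each $p$.
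\end{proof}

A \emph{move} on a word is an edit at one of its surprises. Let $H_\ell(\bx)$ be the set of words that can be reached from $\bx$ by at most $\ell$ successive moves, including $\bx$ itself. We call these words the \emph{hubs} of $\bx$. Put
\[
b_\ell=2\big(2q(2t+\ell+1)^2\big)^{\ell}.
\]

\begin{lemma}\label{lm:hub}
Let $\ell\geqslant0$ be fixed.
\begin{enumerate}
\item[(a)] If $\ed(\bx,\bw)\leqslant2t$, then $|H_\ell(\bx)|\leqslant b_\ell$, and $H_\ell(\bx)$ can be computed in time $O(|\bw|+1)$.
\item[(b)] If $\bx\ar{c}\by$ and $\|c\|\leqslant\ell$, then there are $\bz\in H_\ell(\bx)\cap H_\ell(\by)$ and non-negative triples $c',c''$ such that $c'+c''=c$ and $\bx\ar{c'}\bz\ar{c''}\by$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every word of $H_\ell(\bx)$ is within edit distance $2t+\ell$ of $\bw$. By Lemma~\ref{lm:surprise}, it admits at most $2q(2t+\ell+1)^2$ moves. Summing a geometric series proves (a).

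We prove (b) by induction on $\ell$. If $\bx=\by$, take $\bz=\bx$; this covers $\ell=0$. Otherwise let $p$ be the length of the longest common prefix. The prediction after this prefix is the same for both words, whereas $x_{p+1}\neq y_{p+1}$. Hence $p$ is a surprise of $\bx$ or of $\by$. Take $\tau,\tilde\bx,\tilde\by$ from Lemma~\ref{lm:first}.

If $p$ is a surprise of $\bx$, then $\tilde\bx$ is obtained from $\bx$ by a move, so $H_{\ell-1}(\tilde\bx)\subseteq H_\ell(\bx)$. Apply the induction hypothesis to $\tilde\bx\ar{c-\tau}\by$, and add $\tau$ to the first triple by Eq.~(\ref{eq2}). If $p$ is a surprise of $\by$, apply it to $\bx\ar{c-\tau}\tilde\by$, and add $\tau$ to the second triple.
\end{proof}

Lemma~\ref{lm:hub} turns statements about edit balls into statements about intersections of bounded sets. We use it twice. The first application bounds the number of reads that can exclude anything. From now on, let $h=4^{|\T|b_t}$.

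\begin{lemma}\label{lm:ladder}
Let $\bx_1,\ldots,\bx_k$ and $\by_1,\ldots,\by_k$ be within edit distance $2t$ of $\bw$. Suppose that $\bx_j\ar{\T}\by_i$ holds for all $i<j$ and fails for all $i=j$. Then $k\leqslant h$.
\end{lemma}
\begin{proof}
Define
\begin{align*}
F(\bx)&=\{(\bz,c')\in H_t(\bx)\times\T:\bx\ar{c'}\bz\},\\
G(\by)&=\{(\bz,c')\in H_t(\by)\times\T:\bz\ar{c''}\by\text{ for some }c''\text{ with }c'+c''\in\T\}.
\end{align*}
If $F(\bx)\cap G(\by)\neq\emptyset$, then $\bx\ar{\T}\by$ by Eq.~(\ref{eq2}). The converse follows from Lemma~\ref{lm:hub}(b), since $\T$ is closed under decreasing entries. By Lemma~\ref{lm:hub}(a), the sets $A_i=G(\by_i)$ and $A_i'=F(\bx_i)$ have size at most $|\T|b_t$. They satisfy the hypotheses of Theorem~\ref{thm:skew}, and the bound follows.
\end{proof}

The second application will show that a set of diameter less than $\Delta$ is covered by boundedly many balls of radius $e$.

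\begin{lemma}\label{lm:cover}
Let $\ell=\Delta-1$ and $R=4^{b_\ell}$. Let $\bx_1,\ldots,\bx_k$ be within edit distance $2t$ of $\bw$, and suppose that no $L+1$ of them are pairwise at $\rho$-distance at least $\Delta$. If $\rho(\bx_j,\bz)>e$ whenever $i<j$ and $\bz\in H_\ell(\bx_i)$, then $k<\binom{R+L}{L}$.
\end{lemma}
\begin{proof}
Suppose not. By Theorem~\ref{thm:ramsey}, we may pass to a subsequence of $R+1$ words whose pairwise distances are at most $\Delta-1\leqslant2e+1$. Put
\[
A_i=\{\bz\in H_\ell(\bx_i):\rho(\bx_i,\bz)\leqslant e\},\qquad A_i'=H_\ell(\bx_i)\setminus A_i .
\]
Let $i<j$, and apply Lemma~\ref{lm:hub}(b) to a triple $c$ that realizes $\rho(\bx_i,\bx_j)$. The triples $c',c''\leqslant c$ use only the kinds of edits that $\rho$ permits. So there is a common hub $\bz$ with $\rho(\bx_i,\bz)+\rho(\bz,\bx_j)\leqslant2e+1$. By hypothesis the second term exceeds $e$, and thus the first is at most $e$. This means that $\bz\in A_i\cap A_j'$. Theorem~\ref{thm:skew} now gives $R+1\leqslant R$, a contradiction.
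\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y$ be the set of reads, and take the first read as the reference word $\bw$. Every word consistent with $\bw$ is within edit distance $t$ of it. Every read is within edit distance $2t$ of $\bw$, by way of the transmitted word. Since $|Y|>N_B(n,\Delta;L)$, Eq.~(\ref{eq1}) shows that
\begin{equation}
X(Y)\text{ does not contain }L+1\text{ words that are pairwise at distance at least }\Delta.\label{eq6}
\end{equation}
This is the only property of $Y$ that we use. The algorithm has three steps.

\textbf{Step 1: selecting reads.} Start with $K=\{\bw\}$. For each later read $\by$, use Lemma~\ref{lm:dp} to look for a word $\bx\in X(K)$ for which $\bx\ar{\T}\by$ fails. If there is one, add $\by$ to $K$. Otherwise $X(K\cup\{\by\})=X(K)$, and we discard $\by$. At the end, $X(K)=X(Y)$.

Let $\by_1,\ldots,\by_k$ be the reads that were added, and let $\bx_1,\ldots,\bx_k$ be the words found for them. These satisfy the hypotheses of Lemma~\ref{lm:ladder}, so $|K|\leqslant h+1$ throughout. Thus Lemma~\ref{lm:dp} is applied with a bounded number of conditions, and each read takes time $O(n)$.

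\textbf{Step 2: covering the consistent words.} Start with $Z=\emptyset$. The condition $\rho(\bx,\bz)\leqslant e$ has the form $\bx\ar{\mathcal E}\bz$ for a fixed error model $\mathcal E$. We can therefore use Lemma~\ref{lm:dp} to look for a word $\bx\in X(K)$ with $\rho(\bx,\bz)>e$ for all $\bz\in Z$. If there is one, add $H_{\Delta-1}(\bx)$ to $Z$ and repeat.

By Eq.~(\ref{eq6}), the words found satisfy the hypotheses of Lemma~\ref{lm:cover}. Hence the loop stops after a bounded number of rounds. By Lemma~\ref{lm:hub}(a), the size of $Z$ stays bounded and each round takes time $O(n)$. At the end, every word of $X(Y)$ is within distance $e$ of a word of $Z$.

\textbf{Step 3: decoding.} Call the decoder on each word of $Z$, and output those returned codewords that lie in $X(K)$. By Step 2, every codeword in $X(Y)$ is returned by some call. By Eq.~(\ref{eq6}), there are at most $L$ such codewords.

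The total time is $O(nN)$. Only $K$, $Z$ and the tables of Lemma~\ref{lm:dp} are stored, so the memory is $O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Part (a) was shown in Step 1, which does not use Eq.~(\ref{eq6}).

For (b), call a word $\bx'\in\Z_q^n$ \emph{bad} if $P(B(\bx'))\leqslant1-\varepsilon/2$. Let $\bw$ be the first sample, and let $M=\lceil(4h+16\ln(1/\delta))/\varepsilon\rceil$ be the number of further samples. Before each of these, choose the lexicographically first bad word $\bx'$ that is consistent with all earlier samples. Call the new sample a \emph{success} if it lies outside $B(\bx')$, or if there is no such $\bx'$. Given the past, a success has probability at least $\varepsilon/2$.

Suppose that some bad word is consistent with all the samples. Then a word $\bx'$ was chosen at every stage. The successes, together with the words chosen for them, satisfy the hypotheses of Lemma~\ref{lm:ladder}. So there are at most $h$ successes. Their number stochastically dominates a binomial variable with mean $\nu=M\varepsilon/2\geqslant2h+8\ln(1/\delta)$. By the Chernoff bound, this event has probability at most $\exp(-\nu/8)\leqslant\delta$.

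Otherwise, any two consistent words $\bx',\bx''$ satisfy $P(B(\bx')\cap B(\bx''))>1-\varepsilon$. The intersection then has more than $N_B(n,\Delta;1)$ elements, which forces $\rho(\bx',\bx'')<\Delta$. Thus Eq.~(\ref{eq6}) holds with $L=1$, and the algorithm outputs exactly $\bx$.
\end{proof}

\section{The Upper Bound for Deletion Channels}
\label{sec5}

In this section, we prove Theorem~\ref{thm:del}. Put $m=n-t$, and let $Y\subseteq D_t(\bx)$ be a set of $N\geqslant1$ reads. We need two lemmas that are dual to each other. Their proofs are in Appendix~\ref{APP-B}, and produce the lists in time $O((i+1)n)$ for words of length at most $n$.

\begin{lemma}\label{lm:merge}
Let $\by\not\preceq\bz$ and $|\bz|=|\by|+i$ with $i\geqslant0$. There is a list of at most $i+2$ words of length $|\bz|+1$ such that every word containing both $\by$ and $\bz$ contains a word of the list.
\end{lemma}

\begin{lemma}\label{lm:split}
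Let $\bv\not\preceq\bu$ and $|\bu|\leqslant|\bv|+i$ with $i\geqslant0$. There is a list of at most $i+2$ words shorter than $\bv$ such that every common subsequence of $\bu$ and $\bv$ is contained in a word of the list.
\end{lemma}

We build a \emph{merge tree} whose root is any read and whose nodes at depth $i$ are words of length $m+i$. A node $\bz$ that contains all the reads is \emph{final} and has no children. For any other node, choose a read $\by\not\preceq\bz$. If $i<t$, the children of $\bz$ are the words given by Lemma~\ref{lm:merge}; if $i=t$, it has none.

There are at most $(i+1)!$ nodes at depth $i$, and each is processed in time $O(n(N+i))$. A word of $X(Y)$ contains the root, and if it contains a non-final node of depth less than $t$, then it contains one of its children. A node of depth $t$ that it contains is equal to it, and so is final. Hence every word of $X(Y)$ contains a final node.

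\begin{lemma}\label{lm:kernel}
For fixed $t$, we can compute in time $O(nN)$ a set $W$ of at most $(t+1)!$ words such that every read is contained in some word of $W$, and every word of $W$ is contained in all words of $X(Y)$.
\end{lemma}
\begin{proof}
Let $U$ be the set of final nodes of the merge tree. It is nonempty because $\bx\in X(Y)$, and its size is bounded. Build a second tree whose root is any word of $U$. If a node $\bv$ is contained in all words of $U$, put it into $W$. Otherwise choose $\bu\in U$ with $\bv\not\preceq\bu$, and apply Lemma~\ref{lm:split} with $i=n-|\bv|$. The children of $\bv$ are the words of the list that have length at least $m$.

By downward induction on $i$, a node of length $n-i$ contributes at most $(t+1)!/(i+1)!$ words to $W$, so $|W|\leqslant(t+1)!$. Each read is a common subsequence of $U$ of length $m$. It can therefore be followed down the tree, from a node containing it to a child containing it, until a word of $W$ is reached. Finally, each word of $W$ is contained in all words of $U$, and each word of $X(Y)$ contains a word of $U$.
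\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:del}]
Call a set of words of length $n-d+1$ a \emph{cover} if every word of $X(Y)$ contains one of them. Two words at Levenshtein distance at least $d$ cannot contain the same word of length $n-d+1$. So a cover of size $k$ shows that $X(Y)$ has at most $k$ words that are pairwise at distance at least $d$. Moreover, given the cover, we find all consistent codewords by $k$ calls to the deletion decoder, testing each returned codeword against the reads.

(a) The inequality $N_q(n,d,t)\geqslant D$ is Lemma~\ref{lm:lower}. Let $N>D$. By Eq.~(\ref{eq4}), a node of the merge tree at depth $i\leqslant t-d$ contains at most $D_q(m+i,i)\leqslant D$ reads, so it is not final. The nodes at depth $t-d+1$ therefore form a cover of size at most $(t-d+2)!$. We build the tree only to this depth, which gives the stated time.

(b) The lower bounds are Lemma~\ref{lm:lower}. By Eq.~(\ref{eq4}), we have $D=\frac{n^{t-d}}{(t-d)!}(1+O(1/n))$ and $D'=O(D/n)$. So we may assume that $(t+1)!\,D'\leqslant D$. Let $N>D$, and take $W$ from Lemma~\ref{lm:kernel}. A word shorter than $n-d$ contains at most $D'$ reads. Hence $W$ has a word of length at least $n-d$, and there are three cases.

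\textbf{Case A:} \emph{$W$ has a word of length at least $n-d+1$.} Its prefix of length $n-d+1$ is a cover of size one.

\textbf{Case B:} \emph{$W$ has two distinct words of length $n-d$.} Every word of $X(Y)$ contains both. Lemma~\ref{lm:merge} with $i=0$ gives a cover of size at most two.

\textbf{Case C:} \emph{$W$ has one word $\bv$ of length $n-d$, and its other words are shorter.} Then $N\leqslant D+(t+1)!\,D'$. Since $N>D$, some read $\by$ is not contained in $\bv$. Every word of $X(Y)$ contains $\by$ and $\bv$, so Lemma~\ref{lm:merge} with $i=t-d$ gives a cover of size at most $t-d+2$.

Thus there is a cover of size at most $t-d+2$ whenever $N>D$, and one of size at most two whenever $N>D+(t+1)!\,D'$. Taking for $Y$ an intersection of $L+1$ balls that attains $N_q(n,d,t;L)$ gives both upper bounds.

(c) If $t>d$, then Theorem~\ref{thm:PGK} and $\binom{2d}{d}\geqslant2$ give $N_q(n,d,t)\geqslant N_2(n,d,t)\geqslant D+(t+1)!\,D'$ for large $n$. If $t=d$, then $D'=0$ and $N_q(n,d,t)\geqslant D$ by (a). In both situations $N>N_q(n,d,t)$ excludes Case C. So we obtain a cover of size at most two in time $O(nN)$. By the definition of $N_q(n,d,t)$, the transmitted codeword is the only consistent one.
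\end{proof}

\section{Conclusion}
\label{sec6}

We have shown that, for every fixed edit channel, reconstruction from the optimal number of reads reduces in linear time to a bounded number of ordinary decodings. A bounded number of the reads already determines the set of consistent words. For deletion channels, we found the threshold exactly for list sizes $L\geqslant t-d+2$, and asymptotically for all $L\geqslant2$, when $n$ is large. The exact values for $2\leqslant L\leqslant t-d+1$ are not determined here.

Our bound on $h$ in Theorem~\ref{thm:few} is doubly exponential in $t\log(qt)$. For deletions, the at most $2(t+1)!$ reads used in the merge tree already determine $X(Y)$, and for Hamming balls of radius $t$ the Helly number is $2^{t+1}$~\cite{Alon}. This suggests the following.

\begin{conjecture}
For every edit channel, Theorem~\ref{thm:few}(a) holds with $h=2^{O(t\log(t+1))}$, where the implied constant is absolute.
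\end{conjecture}

\appendices
\section{Proofs of Eq.~(\ref{eq3}) and Lemmas~\ref{lm:first} and~\ref{lm:dp}}\label{APP-A}

\begin{proof}[Proof of Eq.~(\ref{eq3})]
The implication from right to left is clear. For the converse, we may assume that $\bu$ is one symbol. Take an alignment of $\bu\bx$ with $\bu\by$. If neither first position is paired, add the pair $(1,1)$; this lowers the cost. If exactly one of them is paired, replace its pair by $(1,1)$. This keeps the numbers of unpaired positions and creates no substitution. If both are paired, they are paired with each other. So we may assume that $(1,1)$ is a pair, and removing it gives $\bx\ar{c}\by$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:first}]
Write $\bx=\bu\bx'$ and $\by=\bu\by'$ with $|\bu|=p$. By Eq.~(\ref{eq3}), there is an alignment of $\bx'$ with $\by'$ of cost at most $c$. These words are not both empty, so one of the following cases occurs.

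\textbf{Case A:} \emph{$\bx'=a\bx''$, and its first position is unpaired.} Then $\bx''\ar{c-\mathsf D}\by'$. Take $\tau=\mathsf D$, $\tilde\bx=\bu\bx''$ and $\tilde\by=\bu a\by'$.

\textbf{Case B:} \emph{$\by'=b\by''$, and its first position is unpaired.} Then $\bx'\ar{c-\mathsf I}\by''$. Take $\tau=\mathsf I$, $\tilde\bx=\bu b\bx'$ and $\tilde\by=\bu\by''$.

\textbf{Case C:} \emph{$\bx'=a\bx''$, $\by'=b\by''$, and the first positions are paired with each other.} Then $a\neq b$ and $\bx''\ar{c-\mathsf S}\by''$. Take $\tau=\mathsf S$, $\tilde\bx=\bu b\bx''$ and $\tilde\by=\bu a\by''$.

In each case, the required relations follow from Eq.~(\ref{eq3}).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:dp}]
Consider one condition, with word $\bw$ and error model $\T$. For a word $\bu$, let $S(\bu)$ be the set of $c\in\T$ such that $j=|\bu|+c_I-c_D$ lies in $\{0,\ldots,|\bw|\}$ and some alignment of $\bu$ with $\bw_{[1,j]}$ has cost exactly $c$. Then $\bx\ar{\T}\bw$ if and only if $S(\bx)$ contains a triple with $|\bx|+c_I-c_D=|\bw|$.

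Let $a$ be a symbol, let $c\in\T$, and suppose that $j=|\bu|+1+c_I-c_D$ lies in $\{0,\ldots,|\bw|\}$. By looking at the last positions of an alignment, we see that $c\in S(\bu a)$ if and only if one of the following holds:
\begin{itemize}
\item $c-\mathsf D\in S(\bu)$, or $c-\mathsf I\in S(\bu a)$;
\item $j\geqslant1$, $w_j=a$ and $c\in S(\bu)$;
\item $j\geqslant1$, $w_j\neq a$ and $c-\mathsf S\in S(\bu)$.
\end{itemize}
Going through the triples in order of increasing $\|c\|$, we can thus compute $S(\bu a)$ from $S(\bu)$, $|\bu|$ and $a$ in constant time. This gives the test for a given word.

With $k$ conditions, the tuple of the $k$ sets takes at most $2^{|\T_1|+\cdots+|\T_k|}$ values. For $p=0,\ldots,n$ in turn, list the tuples attained by words of length $p$, recording one predecessor and one symbol for each. The last list shows whether a solution exists, and tracing back produces one. Each value of $p$ takes constant time.
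\end{proof}

\section{Proofs of Lemmas~\ref{lm:merge} and~\ref{lm:split}}\label{APP-B}

\begin{proof}[Proof of Lemma~\ref{lm:merge}]
We use induction on $i$, starting from $i=-1$, where the list consists of $\by$. Let $i\geqslant0$. Since $\by$ is not a prefix of $\bz$, we can write $\bz=\bp a\bz'$ and $\by=\bp b\by'$ with $a\neq b$. Let $\bx$ contain both words, and remove from $\bx$ the shortest prefix that contains $\bp$. The remainder contains $a\bz'$ and $b\by'$.

If the first $b$ in the remainder precedes the first $a$, then $\bx$ contains $\bp ba\bz'$, which we put in the list. Otherwise $\bx$ contains $\by^+=\bp ab\by'$. Since $\by\preceq\by^+$, we have $\by^+\not\preceq\bz$. The induction hypothesis for $\by^+$ and $\bz$ supplies at most $i+1$ further words.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:split}]
We again use induction on $i$, starting from $i=-1$. If $|\bu|<|\bv|$, the list consists of $\bu$; this covers $i=-1$. Otherwise write $\bv=\bp a\bv'$ and $\bu=\bp b\bu'$ with $a\neq b$. Let $\by$ be a common subsequence, and remove from $\by$ its longest prefix that is contained in $\bp$. The remainder is contained in $a\bv'$ and in $b\bu'$, and it cannot begin with both $a$ and $b$. So $\by\preceq\bp\bv'$ or $\by\preceq\bp\bu'$.

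We put $\bp\bv'$ in the list. In the second case, $\by$ is a common subsequence of $\bv$ and $\bu^-=\bp\bu'$, and $\bv\not\preceq\bu^-$. The induction hypothesis for $\bu^-$ and $\bv$ supplies at most $i+1$ further words.
\end{proof}

\end{document}
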